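\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator*{\plimsup}{plimsup}
\DeclareMathOperator*{\pliminf}{pliminf}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\mc}{\mathcal}

\title{Short proofs of the self-overlap criterion for graph alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vassaux recently gave a lower bound on the number of vertices which can be
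aligned in an arbitrary pair of correlated graphs: up to a negligible error, it
is the number of vertices whose balanced load in the true intersection graph
exceeds the self-overlap of the union graph. We deduce this theorem from one
deterministic inequality, by choosing the matching whose union graph is least
self-similar. The argument also shows that the high-load vertices themselves are
recovered. We then give short, direct proofs of the two accompanying sharpness
theorems: the value of the self-overlap of an Erd\H{o}s--R\'enyi graph, and the
infeasibility of aligning low-load vertices in weakly inhomogeneous models. The
last proof needs no lower bound on the edge probabilities, which answers a
question of Vassaux.
\end{abstract}

\section{Introduction}

In the \textbf{graph alignment problem}, we are shown two correlated graphs, one
of which has had its vertices shuffled, and we try to undo the shuffle. When the
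graphs are sparse this can only be done in part, and one would like to know which
part. A general answer was given by Vassaux \cite{vassaux}. The purpose of this
paper is to simplify its proof.

\subsection{Alignable subsets}

The answer compares the \textbf{balanced load} $w_I(v)$ of a vertex in the true
intersection graph $I$ with the \textbf{self-overlap} $SOV(U)$ of the true union
graph $U$. The main theorem of \cite{vassaux} says that, in any model, one can
correctly match at least
\[
\#\{v : w_I(v)\geq SOV(U)+\eps\}-o(n)
\]
vertices. Two further theorems address sharpness. The first computes the
self-overlap of Erd\H{o}s--R\'enyi graphs, and the second shows that vertices of
load below $1$ are lost in weakly inhomogeneous models. We reprove all three,
keeping their original numbering.

\begin{itemize}
\item \textbf{Theorem \ref{possible}.} The estimator of \cite{vassaux} maximises
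the size of a high-load set in the candidate intersection graph. One argues by
contradiction that this auxiliary set contains few errors, and then compares its
size with that of the true high-load set. We minimise the self-similarity of the
candidate \emph{union} graph instead. The auxiliary set disappears, and one chain
of inequalities bounds the errors on the true high-load set.

\item \textbf{Theorem \ref{ersov}.} The original upper bound uses exponential
moments of edge orbits, four tail estimates and a summation by parts. We use one
union bound. The original lower bound is deduced from the recovery and
impossibility theorems of \cite{du}, together with \cite{as}. We exhibit a
suitable permutation.

\item \textbf{Theorem \ref{impossible}.} The original proof computes the
posterior law and constructs a multivalued map on permutations with small
preimages. We compare the model with three independent Erd\H{o}s--R\'enyi graphs,
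for which the posterior law is uniform once some side information is revealed.
\end{itemize}

The original proof of Theorem \ref{possible} is already brief, so most of the
saving in length comes from the other two theorems. No result of \cite{vassaux}
or \cite{du} is used in our proofs. Apart from the definition of the balanced
load, the only outside tools are the Chernoff and Janson bounds, and these are
needed only for the lower bound in Theorem \ref{ersov}.

\subsection{Relation to previous work}

Balanced loads are due to Hajek \cite{hajek}, and were studied on random graphs
by Anantharam and Salez \cite{as}. Building on \cite{dingdu}, Du \cite{du} used
them to describe the recoverable vertices in the correlated Erd\H{o}s--R\'enyi
model. The facts about loads in Section \ref{balancedload} are known (see
\cite[Section 2.1]{du} and \cite[Section 5]{vassaux}); we include their proofs.
The self-overlap was introduced in \cite{vassaux}. So was the idea of placing an
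intersection graph inside a self-intersection of a union graph; our proof of
Theorem \ref{possible} applies it with the true and estimated matchings exchanged.

For Theorem \ref{ersov}, the decomposition of edges into chains, cycles and
special cycles comes from \cite{wxy,dingdu}. What we add is the use of the
balanced allocation to treat all cycle lengths at once. Our lower bound borrows
from Ding, Du and Gong \cite{ddg} the idea of matching two trees whose leaves are
already matched; they obtained the constant $1/(2\alpha-1)$ for the overlap of two
independent graphs. Packing copies of a fixed graph by means of Janson's
inequality is a classical technique \cite{rucinski,jlr}.

For Theorem \ref{impossible}, the obstruction is the one found by Ganassali,
Massouli\'e and Lelarge \cite{gml} and developed in \cite{vm,vassaux}: isomorphic
small components of $I$ can be permuted. The strategy of transferring a
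superexponentially small probability from a simpler reference model appears in
\cite{du}, with a different reference model.

\subsection*{Organisation}
Section \ref{model} recalls the model. Section \ref{mainresults} states the three
theorems and proves the first, and Section \ref{consequences} combines them in the
weakly inhomogeneous case. Section \ref{balancedload} proves the facts about loads
which we need. Theorems \ref{ersov} and \ref{impossible} are proved in Sections
\ref{proofersov} and \ref{proofimpossible}.

\subsection*{Notation}
We follow \cite{vassaux}. Graphs have vertex set $V=[n]$ unless stated otherwise,
and are identified with subsets of the set $E$ of pairs of vertices; thus $|K|$
counts edges. We write $K[X\leftrightarrow Y]$ for the set of edges of $K$ which
join a vertex of $X$ to a vertex of $Y$. A permutation $\sigma\in\Sym_n$ acts on
edges and on graphs, and we set
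\[
K\land_\sigma K'=\sigma(K)\cap K',\qquad K\lor_\sigma K'=\sigma(K)\cup K'.
\]
The sets of points fixed and moved by $\sigma$ are $\Fix\sigma$ and $\Der\sigma$.
The overlap $ov(\sigma,\sigma')$ is the fraction of points at which $\sigma$ and
$\sigma'$ agree. For real random variables, we put
$\plimsup X_n=\sup\{x:\limsup_n\Proba(X_n\geq x)>0\}$ and
$\pliminf X_n=-\plimsup(-X_n)$. Finally, $X_n=o_\Proba(a_n)$ means that
$X_n/a_n\to0$ in probability.

\section{The model}\label{model}

\begin{definition}
Let $(K_1,K_2)$ be random graphs with any joint law, and let $\sigma^*\in\Sym_n$
be uniform and independent of everything else. The pair
$(G,H)=((\sigma^*)^{-1}(K_1),K_2)$ is a \textbf{correlated graph system}. Its true
intersection and union graphs are
\[
I=G\land_{\sigma^*}H=K_1\cap K_2,\qquad U=G\lor_{\sigma^*}H=K_1\cup K_2.
\]
An \textbf{estimator} is a permutation $\hat\sigma$ computed from $(G,H)$. Naming
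vertices by their labels in $H$, its set of errors is
\[
\Err(\hat\sigma)=\{v:\hat\sigma^{-1}(v)\neq(\sigma^*)^{-1}(v)\}
=\Der(\sigma^*\hat\sigma^{-1}),
\]
so that $ov(\hat\sigma,\sigma^*)=1-|\Err(\hat\sigma)|/n$.
\end{definition}

Theorem \ref{possible} holds in this generality. Theorem \ref{impossible} concerns
the following class.

\begin{definition}
Let $(p_e)_{e\in E}$ be a random vector in $[0,1]^E$. Given this vector, form
$G^\uparrow$ by including each $e$ independently with probability $p_e$. We call
$G^\uparrow$ \textbf{weakly inhomogeneous} if the variables $np_{\mathbf e}$, with
$\mathbf e$ an independent uniform element of $E$, are uniformly integrable as $n$
varies. A \textbf{weakly inhomogeneous system} is obtained from such a graph by
letting each of $K_1,K_2$ keep each edge of $G^\uparrow$ independently with
probability $s=s_n$.
\end{definition}

\section{Main results}\label{mainresults}

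We first recall the two quantities which are to be compared.

\begin{definition}
An \textbf{allocation} $\theta$ on a graph $K$ divides each edge $\{u,v\}$ into
non-negative shares $\theta(u\to v)$ for $v$ and $\theta(v\to u)$ for $u$, with sum
$1$. The load of a vertex is the sum of its shares. The allocation is
\textbf{balanced} if every edge whose endpoints have different loads is given
entirely to the lighter endpoint. Balanced allocations exist and all have the same
loads \cite{hajek}; these form the \textbf{balanced load function} $w_K$. We write
$V_{\geq t}(K)=\{v:w_K(v)\geq t\}$, and define $V_{\leq t}(K)$ likewise.
\end{definition}

\begin{definition}
The \textbf{self-overlap} of a sequence of random graphs $K$ is
\[
SOV(K)=\lim_{\eps\to0}\ \plimsup_{n\to+\infty}\ \max_{\tau\in\Sym_n}\
\max_{\substack{\mc A\subseteq\Der\tau\\|\mc A|\geq\eps n}}\
\min_{v\in\mc A}w_{K\land_\tau K}(v).
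\]
For a single graph $K$ and $t>0$, we also set
\[
D_t(K)=\max_{\tau\in\Sym_n}\big|\Der\tau\cap V_{\geq t}(K\land_\tau K)\big|.
\]
\end{definition}

The quantity under the $\plimsup$ is at least $t$ exactly when $D_t(K)\geq\eps n$,
and it increases as $\eps$ decreases. Since $D_t$ is non-increasing in $t$, the
definition can be read as
\begin{equation}\label{sovD}
SOV(K)=\inf\{t>0:D_t(K)=o_\Proba(n)\},
\end{equation}
with $D_t(K)=o_\Proba(n)$ for every $t>SOV(K)$.

\subsection{Feasibility of graph alignment}

\begin{theorem}\label{possible}
Let $(G,H)$ be a correlated graph system and let $t>0$. Choose $\hat\sigma$ to
minimise $\sigma\mapsto D_t(G\lor_\sigma H)$. Then, for every outcome,
\[
|\Err(\hat\sigma)\cap V_{\geq t}(I)|\leq D_t(U).
\]
In particular, if $\rho=SOV(U)$ is finite and $t=\rho+\eps$ with $\eps>0$, then
$\hat\sigma$ is correct on all but $o_\Proba(n)$ vertices of $V_{\geq\rho+\eps}(I)$,
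and
\begin{equation}\label{overlap}
ov(\hat\sigma,\sigma^*)\geq\frac{|V_{\geq\rho+\eps}(I)|}{n}-o_\Proba(1).
\end{equation}
\end{theorem}

The proof needs only that adding edges cannot decrease loads. This is checked in
a few lines in Proposition \ref{loads}.

\begin{proof}
Set $\hat U=\hat\sigma(G)\cup H$ and $\tau=\sigma^*\hat\sigma^{-1}$. We have
$\sigma^*(G)\subseteq\tau(\hat U)$ and $H\subseteq\hat U$, so
$I\subseteq\hat U\land_\tau\hat U$. Therefore
\[
|\Err(\hat\sigma)\cap V_{\geq t}(I)|
\leq|\Der\tau\cap V_{\geq t}(\hat U\land_\tau\hat U)|
\leq D_t(\hat U)\leq D_t(U),
\]
by monotonicity of loads, the definition of $D_t$, and the choice of $\hat\sigma$,
in that order. For $t>SOV(U)$, the right-hand side is $o_\Proba(n)$ by \eqref{sovD}.
\end{proof}

\begin{remark}
Theorem 1 of \cite{vassaux} bounds only the number of correct vertices. Its
estimator certifies a set of at least the right size, but that set may be almost
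disjoint from $V_{\geq\rho+\eps}(I)$ \cite[Appendix F]{vassaux}. Our estimator is
correct on almost all of $V_{\geq\rho+\eps}(I)$ itself, although it does not claim
to locate this set.
\end{remark}

\begin{remark}
In \cite{vassaux}, the error in \eqref{overlap} is displayed as a factor
$1-o_\Proba(1)$, while the proof given there establishes the additive form. The two
forms agree when $|V_{\geq\rho+\eps}(I)|$ is of order $n$. In general the additive
form is the correct reading. Indeed, let $K_1=K_2$ be a clique on
$\lfloor\sqrt n\rfloor$ vertices, all other vertices being isolated. Then $\rho=0$,
and $V_{\geq1}(I)$ is the clique for large $n$. Given $(G,H)$, however, $\sigma^*$
is uniform among the permutations which send clique to clique, so every estimator
has at most $2$ correct vertices in expectation.
\end{remark}

\subsection{Sharpness and infeasibility of graph alignment}

\begin{theorem}\label{ersov}
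Fix $\lambda>0$ and $\frac12<\alpha\leq1$. If $K\sim\mc G(n,\lambda n^{-\alpha})$,
then $SOV(K)=\dfrac1{2\alpha-1}$.
\end{theorem}

\begin{theorem}\label{impossible}
Let $(G,H)$ be a weakly inhomogeneous system. For every estimator $\hat\sigma$ and
every $\eps\in(0,1)$,
\begin{equation}\label{lost}
|V_{\leq1-\eps}(I)\setminus\Err(\hat\sigma)|=o_\Proba(n).
\end{equation}
In particular, $|\Err(\hat\sigma)|\geq x_{sparse}\,(n-o_\Proba(n))$, where
\[
x_{sparse}=\lim_{\eps\to0}\ \pliminf_{n\to+\infty}\frac{|V_{\leq1-\eps}(I)|}{n}.
\]
\end{theorem}

The second assertion is \cite[Theorem 3]{vassaux}, where it is also assumed that
$\min_e p_e\geq1/(n(\log n)^r)$ with high probability, for some fixed $r$. Whether
this assumption can be removed is left open there; Theorem \ref{impossible} shows
that it can.

\section{A consequence of our results}\label{consequences}

Together, the theorems identify the alignable vertices of a weakly inhomogeneous
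system, except for those whose load is close to $1$.

\begin{corollary}\label{dichotomy}
In a weakly inhomogeneous system, $SOV(U)\leq1$. Hence, for each $\eps\in(0,1)$,
some estimator is correct on all but $o_\Proba(n)$ vertices of $V_{\geq1+\eps}(I)$,
whereas every estimator is correct on only $o_\Proba(n)$ vertices of
$V_{\leq1-\eps}(I)$.
\end{corollary}

The bound on $SOV(U)$ is also in \cite[Corollary 1]{vassaux}. We deduce it at the
end of Section \ref{proofimpossible}.

\section{The balanced load function}\label{balancedload}

\begin{proposition}\label{loads}
Let $K$ be a graph, let $t>0$, and set $W=V_{\geq t}(K)$.
\begin{enumerate}
\item If $Y$ is non-empty and disjoint from $W$, then
$|K[Y\leftrightarrow(Y\cup W)]|<t|Y|$.
\item If $K\subseteq K'$, then $W\subseteq V_{\geq t}(K')$.
\item If $w_K(v)\leq1-\eps$ with $\eps>0$, then the component of $v$ has at most
$1/\eps$ vertices.
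\end{enumerate}
\end{proposition}

\begin{proof}
Fix a balanced allocation. An edge between $W$ and its complement is given entirely
to its endpoint outside $W$.

\underline{Point 1.} Each edge being counted is given entirely to $Y$, and the
total load of $Y$ is less than $t|Y|$.

\underline{Point 2.} Let $W'=V_{\geq t}(K')$ and $Y=W\setminus W'$. The load of $Y$
in $K$ comes from edges inside $W$, so
$t|Y|\leq|K[Y\leftrightarrow W]|\leq|K'[Y\leftrightarrow(Y\cup W')]|$. By point 1
applied to $K'$, the set $Y$ is empty.

\underline{Point 3.} If two neighbours have different loads, the lighter one
receives a whole edge, so both have load at least $1$. Thus $w_K$ is constant on
the component $C$ of $v$. This component has at least $|C|-1$ edges, whence
$|C|-1\leq(1-\eps)|C|$.
\end{proof}

\section{Proof of Theorem \ref{ersov}}\label{proofersov}

Throughout this section, $p=\lambda n^{-\alpha}$ and $\beta=2\alpha-1\in(0,1]$, so
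that $np^2=\lambda^2n^{-\beta}$.

\subsection{$SOV(K)\leq1/\beta$}

By \eqref{sovD}, it is enough to prove the following.

\begin{lemma}\label{upper}
Let $t>1/\beta$ and $\eps>0$. There is $c>0$ such that
$\Proba(D_t(K)\geq\eps n)\leq n^{-cn}$ for large $n$.
\end{lemma}

\begin{proof}
Since $D_t$ increases with the graph, we may assume that $\lambda\geq1$, so that
$np\geq1$. Suppose that $D_t(K)\geq\eps n$. Let $\tau$ attain the maximum, write
$g=\tau^{-1}$, and set
\[
K'=K\land_\tau K,\quad W=V_{\geq t}(K'),\quad X=W\cap\Der\tau,\quad
F=K'[X\leftrightarrow W],\quad J=F\cup g(F).
\]
Then $|X|\geq\eps n$ and $J\subseteq K$. We will show that $J$ has too short a
description to appear in $K$.

\medskip\underline{Step 1: cycles of vertices and of edges.}
For $v\in X$, let $k_v\geq2$ be the length of the $g$-cycle of $v$ if this cycle is
contained in $X$, and let $k_v=+\infty$ otherwise. Put
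\[
a=\sum_{v\in X}\Big(1-\frac1{k_v}\Big)
=|X|-\#\{g\text{-cycles contained in }X\}\geq\frac{\eps n}2.
\]
Next, draw an arrow from $e$ to $g(e)$ for each $e\in F$. The arrows partition $J$
into cycles and directed paths, and each path has at least two elements.

Let $e$ lie on a cycle of length $\ell$, and let $v\in X$ be an endpoint of $e$.
Every iterate of $v$ is a moved vertex of $W$, so $k_v$ is finite. There are two
possibilities, which do not depend on the choice of $e$ in the cycle.
\begin{itemize}
\item The map $g^\ell$ fixes both endpoints of $e$. We call the cycle
\emph{ordinary}; in this case $\ell\geq k_v\geq2$.
\item The map $g^\ell$ exchanges them. We call the cycle \emph{special}; in this
case $e$ joins $v$ to the opposite vertex of its $g$-cycle.
\end{itemize}
Let $r$ be the total number of paths and ordinary cycles, and let $b=|J|-r$. Each
of these $r$ pieces has at least two elements, so $r\leq b$.

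\medskip\underline{Step 2: $b\geq ta$.}
For $e\in F$, set $c_e=1-1/\ell$ if $e$ is on an ordinary cycle of length $\ell$,
and $c_e=1$ otherwise. Each path has exactly one element outside $F$, so
\[
b=|F|-\#\{\text{ordinary cycles}\}=\sum_{e\in F}c_e.
\]
By Step 1, $c_e\geq1-1/k_v$ for every endpoint $v\in X$ of $e$. Let $\theta$ be a
balanced allocation on $K'$. The vertices of $X$ receive all of their load from
$F$, and therefore
\[
b\geq\sum_{v\in X}\ \sum_{u:\{u,v\}\in F}\theta(u\to v)\,c_{\{u,v\}}
\geq\sum_{v\in X}\Big(1-\frac1{k_v}\Big)w_{K'}(v)\geq ta.
\]

\medskip\underline{Step 3: counting.}
Let $\varphi$ equal $g$ on $X$ and the identity elsewhere. As
$W\subseteq X\cup\Fix g$, we have $\varphi(e)=g(e)$ for all $e\in F$. Given
$(a,b,r)$, the graph $J$ is thus determined by the following data.
\begin{itemize}
\item The set $X$, with one marked vertex on each $g$-cycle contained in $X$: at
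most $3^n$ choices.
\item The values of $\varphi$ at the $a$ unmarked vertices of $X$: at most $n^a$
choices. The value at a marked vertex is then forced, since it must close the cycle.
\item The set of endpoints of the edges on special cycles: at most $2^n$ choices.
Together with $\varphi$, this determines those edges.
\item The set formed by the first edge of each path and one edge of each ordinary
cycle: at most $n^{2r}/r!\leq e^nn^r$ choices.
\item The sizes of these $r$ pieces, which sum to at most $b+r\leq2b$: at most
$4^b$ choices.
\end{itemize}
Each resulting graph $J$ has $b+r$ edges. As $a\leq b/t$, $r\leq b$ and $np\geq1$,
the probability that $K$ contains one of them is at most
\[
(6e)^n\,4^b\,n^a\,(np)^r p^b\leq(6e)^n\big(4n^{1/t}\cdot np^2\big)^b
=(6e)^n\big(4\lambda^2n^{1/t-\beta}\big)^b.
\]
Since $t>1$, we have $b\geq a\geq\eps n/2$, and each $b$ allows at most $(b+1)^2$
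pairs $(a,r)$. Summing proves the lemma for any $c<(\beta-1/t)\eps/2$.
\end{proof}

\subsection{$SOV(K)\geq1/\beta$}

We will find linearly many disjoint copies of a symmetric graph in $K$, and reflect
each of them. Fix $m\geq2$, and set
\[
s_i=\Big\lfloor\frac i\beta\Big\rfloor-\Big\lfloor\frac{i-1}\beta\Big\rfloor-1\geq0
\quad(1\leq i\leq m),\qquad t=\frac{\lfloor m/\beta\rfloor-1}{m}.
\]
The \textbf{ladder} $L$ consists of two disjoint paths $x_1\cdots x_m$ and
$y_1\cdots y_m$ and, for each $i$, of $s_i$ \emph{rung vertices} adjacent to exactly
$x_i$ and $y_i$. Its \emph{reflection} exchanges each $x_i$ with $y_i$ and fixes the
rung vertices. The number of edges meeting $\{x_1,\ldots,x_m\}$ is
$m-1+\sum_is_i=tm$. Below, $v(\cdot)$ denotes the number of vertices of a graph.

\begin{lemma}\label{ladder}
Every subgraph $L'$ of $L$ with at least one edge satisfies
$v(L')-\alpha|L'|\geq1$.
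\end{lemma}

\begin{proof}
The quantity $v(L')-1-\alpha|L'|$ is at least the sum of its values on the blocks of
$L'$, and its value on a single edge is $1-\alpha\geq0$. We may therefore assume
that $L'$ is $2$-connected. Each rung vertex of $L'$ then comes with both of its
edges.

Let $i$ and $j$ be the smallest and largest indices $k$ for which $L'$ contains
$x_k$ or $y_k$. For $i\leq k<j$, the edges $x_kx_{k+1}$ and $y_ky_{k+1}$ form a cut
of $L$ which separates vertices of $L'$, so $L'$ contains both. If $i=j$, then $L'$
contains a rung vertex, and hence both $x_i$ and $y_i$. In all cases, $L'$ consists
of two paths on $\ell=j-i+1$ vertices each, together with some number $q$ of rung
vertices. Moreover,
\[
\ell+q\leq\sum_{k=i}^j(s_k+1)<\frac\ell\beta+1.
\]
Since $v(L')=2\ell+q$ and $|L'|=2(\ell-1+q)$, we obtain
$v(L')-1-\alpha|L'|=\ell-\beta(\ell-1+q)>0$.
\end{proof}

We use Janson's inequality in the following standard form \cite[Theorem 3.9]{jlr}.
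For a fixed graph $L$ with at least one edge, there is $c_L>0$ such that, for large
$N$ and all $p<1$,
\[
\Proba\big(\mc G(N,p)\text{ contains no copy of }L\big)
\leq\exp\Big(-c_L\min_{L'\subseteq L,\ |L'|\geq1}N^{v(L')}p^{|L'|}\Big).
\]
By Lemma \ref{ladder}, this is at most $e^{-c'n}$ whenever $N\geq n/4$, for some
$c'>0$ depending only on $L$ and $\lambda$.

Let $V_1=[\lfloor n/2\rfloor]$ and $V_2=V\setminus V_1$. Choose $\delta\in(0,1/5)$
with $\delta\log(e/\delta)<c'$. There are at most $(e/\delta)^{\delta n}$ sets
$S\subseteq V_1$ of size $\lfloor\delta n\rfloor$. By a union bound, with high
probability, $K$ contains a copy of $L$ in $V_1\setminus S$ for every such $S$. A
maximal family of vertex-disjoint copies of $L$ in $V_1$ then has at least
$\delta n/v(L)$ members.

Let $\tau$ reflect each of these copies and fix all other vertices. The graph
$K'=K\land_\tau K$ contains all of the copies, as well as every edge of $K$ inside
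$\Fix\tau$. Set $W=V_{\geq t}(K')$.

We claim that, with high probability, all rung vertices belong to $W$. If
$\alpha=1$, there are none. If $\alpha<1$, then $np=\lambda n^{1-\alpha}$, and a
Chernoff bound shows that with high probability every vertex has at least $2t$
neighbours in $V_2\subseteq\Fix\tau$. The set $Y=\Fix\tau\setminus W$ then satisfies
$|K'[Y\leftrightarrow(Y\cup W)]|\geq t|Y|$, so it is empty by point 1 of Proposition
\ref{loads}. This proves the claim.

Now take $Y=\{x_1,\ldots,x_m\}$ in one of the copies. By the claim,
$|K'[Y\leftrightarrow(Y\cup W)]|\geq tm=t|Y|$, so $Y$ must meet $W$, again by point
1. Each copy thus contains a vertex of $W\cap\Der\tau$, and
$D_t(K)\geq\delta n/v(L)$ with high probability. By \eqref{sovD}, $SOV(K)\geq t$.
As $m\to+\infty$ we have $t\to1/\beta$, which completes the proof of Theorem
\ref{ersov}.

\section{Proof of Theorem \ref{impossible}}\label{proofimpossible}

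Let $\Q$ be the law under which $F_1,F_2,F_3\sim\mc G(n,1/n)$ and a uniform
$\sigma^*\in\Sym_n$ are mutually independent. Events which are very unlikely under
$\Q$ remain unlikely in any weakly inhomogeneous model, in the following sense.

\begin{lemma}\label{transfer}
Under $\Proba$, let $F_1,F_2,F_3$ be edge-disjoint random subgraphs of a weakly
inhomogeneous graph $G^\uparrow$, and let $\sigma^*$ be uniform and independent of
everything else. Let $\mc E=\mc E_n$ be an event determined by
$(F_1,F_2,F_3,\sigma^*)$. If $\Q(\mc E)\leq n^{-cn}$ for some $c>0$ and all large
$n$, then $\Proba(\mc E)\to0$.
\end{lemma}

\begin{proof}
Set $Z=\prod_{e\in G^\uparrow}\max(1,np_e)$ and $\xi=np_{\mathbf e}\in[0,n]$. For
every $M\geq1$,
\[
\E[\log Z]=\frac{n-1}2\,\E[\xi\log^+\xi]
\leq\frac n2\big(M\log M+\E[\xi\mathbf 1_{\xi>M}]\log n\big).
\]
Uniform integrability gives $\E[\log Z]=o(n\log n)$. By Markov's inequality, the
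event $\mc T=\{Z\leq n^{cn/2}\}$ has probability tending to $1$.

Write $F=(F_1,F_2,F_3)$, and let $f$ be a fixed triple of edge-disjoint graphs with
union $J$. On $\{F=f\}\cap\mc T$, we have $J\subseteq G^\uparrow$ and
$\prod_{e\in J}np_e\leq n^{cn/2}$. Conditioning on $(p_e)$, we find
\[
\Proba(\{F=f\}\cap\mc T)\leq n^{cn/2-|J|},\qquad\text{while}\qquad
\Q(F=f)\geq n^{-|J|}\Big(1-\frac1n\Big)^{3\binom n2}\geq n^{-|J|}e^{-3n/2}.
\]
Summing over the values of $(F,\sigma^*)$ which make up $\mc E$ gives
$\Proba(\mc E\cap\mc T)\leq e^{3n/2}n^{cn/2}\,\Q(\mc E)\to0$.
\end{proof}

We apply the lemma to $F_1=I$, $F_2=K_1\setminus K_2$ and $F_3=K_2\setminus K_1$.
With this choice,
\[
G=(\sigma^*)^{-1}(F_1\cup F_2),\qquad H=F_1\cup F_3,
\]
and we use the same formulas to define $G$, $H$ and $\hat\sigma$ under $\Q$. (If the
estimator is randomised, we first fix its most favourable seed.)

Fix $\delta>0$, let $k=\lfloor1/\eps\rfloor$, and call a component of $F_1$
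\emph{small} if it has at most $k$ vertices. Let $\mc E$ be the event that
$\hat\sigma$ is correct on at least $\delta n$ vertices of small components. By
point 3 of Proposition \ref{loads}, \eqref{lost} follows if $\Proba(\mc E)\to0$ for
every $\delta$.

Under $\Q$, the pair $((\sigma^*)^{-1}(F_2),F_3)$ is independent of
$(F_1,\sigma^*)$. Condition on this pair, on $F_1$, and on $(\sigma^*)^{-1}(F_1)$.
This fixes $G$, $H$ and $\hat\sigma$, and leaves $\sigma^*$ uniform among the
isomorphisms from $(\sigma^*)^{-1}(F_1)$ to $F_1$. We may thus write
$(\sigma^*)^{-1}=\pi\gamma$, where $\pi$ is fixed and $\gamma$ is a uniform
automorphism of $F_1$. A vertex $v$ is correct exactly when
$\gamma(v)=\pi^{-1}\hat\sigma^{-1}(v)$.

On $\mc E$, there are $m=\lceil\delta n/k\rceil$ correct vertices
$v_1<\cdots<v_m$ lying in distinct small components. Fix one of the at most $2^n$
candidates for this tuple. Let $T$ be the number of isomorphism types of connected
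graphs on at most $k$ vertices, and let $m_j$ be the number of the chosen components
which have type $j$. Automorphisms can permute components of the same type
arbitrarily, so the orbit of $(v_1,\ldots,v_m)$ has at least
\[
\prod_{j=1}^Tm_j!\geq\frac{m!}{T^m}
\]
elements, the inequality being a consequence of the multinomial theorem. The tuple
$(\gamma(v_1),\ldots,\gamma(v_m))$ is uniform on this orbit. Hence
\[
\Q(\mc E)\leq\frac{2^nT^m}{m!}=n^{-(\delta/k+o(1))n},
\]
and Lemma \ref{transfer} yields \eqref{lost}.

Finally, let $\eta>0$. For small enough $\eps$, we have
$|V_{\leq1-\eps}(I)|\geq(x_{sparse}-\eta)n$ with high probability. By \eqref{lost},
$|\Err(\hat\sigma)|\geq(x_{sparse}-2\eta)n$ with high probability. As $\eta$ is
arbitrary, Theorem \ref{impossible} is proved.

\begin{proof}[Proof of Corollary \ref{dichotomy}]
Let $t>1$ and $\delta>0$. Lemma \ref{upper}, with $\alpha=\lambda=1$, shows that
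the event $\{D_t(F_1)\geq\delta n\}$ satisfies the hypothesis of Lemma
\ref{transfer}. Taking $(F_1,F_2,F_3)=(U,\emptyset,\emptyset)$ gives
$D_t(U)=o_\Proba(n)$, so $SOV(U)\leq1$. The rest follows from Theorems
\ref{possible} and \ref{impossible}.
\end{proof}

\end{document}
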